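\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hq}{\hat{H}_q}
\newcommand{\ve}{\varepsilon}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}

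\begin{document}

\title{The universal DAHA of type $(C_1^\vee,C_1)$ and\\ Leonard pairs for arbitrary $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Hq$ denote the universal DAHA of type $(C_1^\vee,C_1)$, with generators $t_0,t_1,t_2,t_3$. For $q$ not a root of unity, Nomura and Terwilliger showed that certain irreducible $\Hq$-modules carry a Leonard pair on each eigenspace of $t_0$, and they classified the pairs of Leonard pairs that are linked in this way. We solve both problems for every nonzero $q$, in every characteristic, and for every finite-dimensional irreducible module. For $q^4\neq1$, a Leonard pair appears exactly when its two members are diagonalizable and the module is rigid, meaning that some $t_i$ has an eigenspace of more than half the total dimension. Rigidity is automatic unless $q$ is a root of unity, and it can fail at every root of unity. For $q^4\ne 1$, two Leonard pairs are linked exactly when their Huang data differ by a root of the root system $D_4$ and some explicit inequalities hold. One of these inequalities is missing from the earlier classification. For $q^4=1$ there are further linked pairs, and we determine them.
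\end{abstract}

\section{Introduction}\label{sec:intro}

We work over an algebraically closed field $\F$ of any characteristic, and $q$ is an arbitrary nonzero element of $\F$. Let $N$ denote the multiplicative order of $q^2$, with $N=\infty$ if $q$ is not a root of unity. Thus $q^4=1$ if and only if $N\le2$. For an invertible element $x$ of an algebra, we abbreviate
\[ [x]=x+x^{-1}. \]
Vector spaces and modules are finite-dimensional, apart from rings of Laurent polynomials.

We first review Leonard pairs. A tridiagonal matrix is called \emph{irreducible} if it has no zero entry on its subdiagonal or superdiagonal.

\begin{definition}[See {\cite[Definition 1.1]{T1}}]
Linear maps $A,A^*$ on a nonzero vector space $V$ form a \emph{Leonard pair} if each of them has an eigenbasis in which the other one is irreducible tridiagonal. The \emph{diameter} of the pair is $d=\dim V-1$.
\end{definition}

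Both members of a Leonard pair have $d+1$ distinct eigenvalues, and they have no common invariant subspace besides $0$ and $V$. An ordering of the eigenvalues is \emph{standard} if it comes from an eigenbasis as in the definition. The pair has \emph{$q$-Racah type} if, for some nonzero $a,b\in\F$, the scalars
\begin{equation}\label{eq:theta}
\theta_r=[aq^{2r-d}],\qquad \theta_r^*=[bq^{2r-d}]\qquad(0\le r\le d)
\end{equation}
are standard orderings for $A$ and $A^*$. This forces $d<N$.

\begin{definition}\label{def:Vd}
For $d\geq0$ and nonzero $a,b,c\in\F$, let $V_d(a,b,c)$ denote the space with basis $\{v_r\}_{r=0}^d$, equipped with the maps
\[ Av_r=\theta_rv_r+v_{r+1},\qquad A^*v_r=\theta^*_rv_r+\varphi_rv_{r-1}. \]
Here $v_{-1}=v_{d+1}=0$, the $\theta_r,\theta^*_r$ are from \eqref{eq:theta}, and
\[ \varphi_r=(q^r-q^{-r})(q^{r-d-1}-q^{d-r+1})\bigl([abq^{2r-d-1}]-[c]\bigr). \]
We set $V_{-1}(a,b,c)=0$. If a Leonard pair is isomorphic to $V_d(a,b,c)$, then $(a,b,c,d)$ is called a \emph{Huang data} of the pair.
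\end{definition}

This agrees with the terminology of \cite{NT}. Every Leonard pair of $q$-Racah type has a Huang data (Lemma \ref{lem:exist}). If $d=0$ then $c$ is arbitrary.

We turn to the double affine Hecke algebra.

\begin{definition}[See {\cite[Definition 3.1]{T2}}]
The \emph{universal DAHA of type $(C_1^\vee,C_1)$} is the $\F$-algebra $\Hq$ with invertible generators $t_0,t_1,t_2,t_3$, subject to the relations that each $T_i=[t_i]$ is central and $t_0t_1t_2t_3=q^{-1}$.
\end{definition}

Define
\[ X=t_3t_0,\qquad Y=t_0t_1,\qquad \A=[Y],\qquad \B=[X],\qquad \C=[t_0t_2]. \]
The elements $\A,\B,\C$ commute with $t_0$. By a \emph{constituent} of an $\Hq$-module $\V$ we mean a composition factor of $\V$ with respect to $\A,\B,t_0$. If $q^4\ne1$, $\V$ is irreducible, and $t_0$ is diagonalizable on $\V$, then the constituents are just the eigenspaces of $t_0$ (Lemma \ref{lem:const}). Following \cite{NT}, we call $\V$ \emph{feasible} if it is irreducible, $X$ and $Y$ are diagonalizable on $\V$, and $t_0$ has two distinct eigenvalues on $\V$.

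Assume for the moment that $q$ is not a root of unity. Nomura and Terwilliger proved that $\A,\B$ act on each $t_0$-eigenspace of a feasible module as a Leonard pair of $q$-Racah type \cite[Theorem 1.7]{NT}, and they described the pairs of Leonard pairs that arise \cite[Theorem 1.8]{NT}. Huang later classified the irreducible $\Hq$-modules \cite{H2} and computed their constituents \cite{H3}. He also showed that $\A,\B$ act as a Leonard pair on all the constituents if and only if they are diagonalizable \cite{H4}. These papers all exclude roots of unity. At roots of unity, Huang bounded the dimension of the irreducible modules for the universal Askey--Wilson algebra \cite{H5}, and Yu studied the representations of the closely related skein algebra of the four-punctured sphere \cite{Yu}. We know of no earlier version of the two theorems of \cite{NT} in that setting.

From now on $q$ is arbitrary. The following notion decides the first problem.

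\begin{definition}
An irreducible $\Hq$-module $\V$ is \emph{rigid} if at least one of $t_0,t_1,t_2,t_3$ has an eigenspace of dimension greater than $\frac12\dim\V$.
\end{definition}

By Section \ref{sec:type}, this is equivalent to the numerical rigidity condition of Katz \cite{Katz}. Here is our first main result.

\begin{theorem}\label{thm:main1}
Let $\U$ denote a constituent of an irreducible $\Hq$-module $\V$. Then $\A,\B$ act on $\U$ as a Leonard pair if and only if both of the following hold:
\begin{itemize}
\item[\rm(i)] $\A$ and $\B$ are diagonalizable on $\U$;
\item[\rm(ii)] $\V$ is rigid or $q^4=1$.
\end{itemize}
In this case the Leonard pair has $q$-Racah type.
\end{theorem}

\begin{proposition}\label{prop:nonrigid}
An irreducible $\Hq$-module that is not rigid has dimension $2N$. For every root of unity $q$ there exists a feasible $\Hq$-module that is not rigid.
\end{proposition}

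So Theorem \ref{thm:main1} contains \cite[Theorem 1.7]{NT}, while the statement of that theorem is false at each root of unity with $q^4\neq1$.

\begin{definition}
Leonard pairs $A,A^*$ on $V$ and $A',A^{*\prime}$ on $V'$ are \emph{weakly linked} if there is an irreducible $\Hq$-module structure on $V\oplus V'$ in which $V,V'$ are the eigenspaces of $t_0$, and $\A=A\oplus A'$, $\B=A^*\oplus A^{*\prime}$. They are \emph{linked}, as in \cite{NT}, if this module can be taken feasible.
\end{definition}

By Theorem \ref{thm:main1}, weakly linked Leonard pairs have $q$-Racah type. Let
\[ \Phi=\{(\ve_0,\ve_1,\ve_2,\ve_3)\in\Z^4\mid \ve_0^2+\ve_1^2+\ve_2^2+\ve_3^2=4\}. \]
The $24$ elements of $\Phi$ form a root system of type $D_4$. Here is our second main result.

\begin{theorem}\label{thm:main2}
Let $A,A^*$ and $A',A^{*\prime}$ denote Leonard pairs of $q$-Racah type, with diameters $d$ and $d'$. If $q^4=1$, assume that $d,d'$ are not both equal to $N-1$.
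\begin{itemize}
\item[\rm(i)] The pairs are weakly linked if and only if there exist $\ve\in\Phi$ and respective Huang data $(a,b,c,d)$, $(a',b',c',d')$ such that
\begin{equation}\label{eq:shift}
d'=d+\ve_0,\qquad a'=aq^{\ve_1},\qquad c'=cq^{\ve_2},\qquad b'=bq^{\ve_3},
\end{equation}
and the scalar $\kappa=q^{2+(d+1)\ve_0}a^{\ve_1}c^{\ve_2}b^{\ve_3}$ satisfies
\begin{equation}\label{eq:kappa}
\kappa\ne1,\qquad\text{and}\qquad \kappa\neq q^{2\ve_0}\ \text{ if }\ d+d'=1.
\end{equation}
\item[\rm(ii)] The pairs are linked if and only if they are weakly linked, and neither of $\pm2$ is a common eigenvalue of $A,A'$ or a common eigenvalue of $A^*,A^{*\prime}$.
\end{itemize}
\end{theorem}

In the format of \cite{NT}, the result reads as follows.

\begin{corollary}\label{cor:table}
Assume $q^4\ne1$. Two Leonard pairs of $q$-Racah type are weakly linked (resp.\ linked) if and only if they have Huang data that satisfy one row of the table below, with the inequalities in column {\rm I} (resp.\ columns {\rm I} and {\rm II}).
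\[
\begin{array}{r|c|c|c|c|c|c}
\text{\rm Case}&d'-d&a'/a&b'/b&c'/c&\text{\rm I}&\text{\rm II}\\ \hline
\text{\rm(i)}&-2&1&1&1&&\\
\text{\rm(ii)}&-1&q&q&q&abc\ne q^{-2}\text{\rm\ if }d=1&a^2,b^2\neq q^{-2d}\\
\text{\rm(iii)}&0&q^2&1&1&a^2\ne q^{-2}&b^2\ne q^{\pm2d}\\
\text{\rm(iv)}&0&1&q^2&1&b^2\ne q^{-2}&a^2\ne q^{\pm2d}\\
\text{\rm(v)}&0&1&1&q^2&c^2\ne q^{-2}&a^2,b^2\ne q^{\pm2d}\\
\text{\rm(vi)}&1&q^{-1}&q^{-1}&q^{-1}&abc\ne q\text{\rm\ if }d=0&a^2,b^2\ne q^{-2d}\\
\text{\rm(vii)}&2&1&1&1&&
\end{array}
\]
\end{corollary}

\begin{remark}
The inequalities for $abc$ in rows (ii), (vi) do not appear in \cite[Theorem 1.8]{NT}. They are needed even when $q$ is not a root of unity; see Note \ref{note:counter}.
\end{remark}

Our last main result treats the case left out of Theorem \ref{thm:main2}.

\begin{theorem}\label{thm:main3}
Assume $q^4=1$. Let $A,A^*$ and $A',A^{*\prime}$ denote Leonard pairs of $q$-Racah type, both with diameter $N-1$.
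\begin{itemize}
\item[\rm(i)] The pairs are weakly linked if and only if $A,A'$ have the same eigenvalues and $A^*,A^{*\prime}$ have the same eigenvalues.
\item[\rm(ii)] The pairs are linked if and only if they are weakly linked and one of the following holds:
\begin{itemize}
\item[\rm(a)] neither of $A,A^*$ has an eigenvalue in $\{2,-2\}$;
\item[\rm(b)] exactly one of them does, and either $N=1$ or $\tr(AA^*)=-\tr(A'A^{*\prime})$.
\end{itemize}
\end{itemize}
\end{theorem}

We outline the proofs and indicate the ideas that we borrow.

(A) Scott's inequality \cite{Scott} attaches to each irreducible module a vector in $\Phi\cup\{0\}$. The vector is nonzero exactly for the rigid modules, and it then determines the module, given the dimension and the central parameters. The connection between modules for this DAHA, the Deligne--Simpson problem, and roots of type $D_4^{(1)}$ is due to Oblomkov and Stoica \cite{OS}.

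(B) We realize each rigid module as a quotient of a polynomial representation (compare \cite{Sahi,OS}). We find its constituents by lifting it to a field in which $q$ is generic and applying Huang's classification \cite{H1} there. The symmetry of the Askey--Wilson algebra under the Weyl group of type $D_4$ (see \cite{avatars}) lets us treat all $24$ roots at once.

(C) Suppose that $q^4\neq1$ and a module that is not rigid carries a Leonard pair. The Weyl group then produces a module from (B) with the same constituent. Such a constituent determines the irreducible module, and this gives a contradiction.

When $q$ is not a root of unity, Theorem \ref{thm:main1} is due to Huang \cite{H1,H4}, and Theorem \ref{thm:main2}(i) could be extracted from the lists in \cite{H2,H3}. For the related contiguity relations of the $q$-Racah polynomials see \cite{CMVZ}.

Sections \ref{sec:pre}--\ref{sec:roots} contain background on Leonard pairs, $\Hq$, and $\Phi$. Section \ref{sec:type} carries out (A). In Section \ref{sec:const} we study constituents, and Section \ref{sec:M} carries out (B). Section \ref{sec:proof1} carries out (C) and proves Theorem \ref{thm:main1} and Proposition \ref{prop:nonrigid}. Sections \ref{sec:proof2} and \ref{sec:XY} prove Theorem \ref{thm:main2} and Corollary \ref{cor:table}. Section \ref{sec:q4} proves Theorem \ref{thm:main3}.

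\section{Preliminaries for Leonard pairs}\label{sec:pre}

In this section we extend some known facts about Leonard pairs to arbitrary $q$. Our tool is the following lemma.

\begin{lemma}\label{lem:special}
Let $R$ denote an $\F$-subalgebra of a field $K$, and let $R\to\F$ denote an $\F$-algebra homomorphism. Suppose that two tuples of square matrices over $R$ are simultaneously conjugate over $K$. Then their images over $\F$ have the same composition factors.
\end{lemma}

\begin{proof}
Any noncommutative polynomial over $\F$ takes conjugate values on the two tuples. So its values on the two images have the same characteristic polynomial. By the Brauer--Nesbitt theorem, these characteristic polynomials determine the composition factors.
\end{proof}

For a quadruple $x=(x_0,x_1,x_2,x_3)$ define
\begin{align*}
\alpha(x)&=[x_0][x_1]+[x_2][x_3],& \beta(x)&=[x_0][x_3]+[x_1][x_2],\\
\gamma(x)&=[x_0][x_2]+[x_1][x_3],& \omega(x)&=\textstyle\sum_i[x_i]^2+\prod_i[x_i].
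\end{align*}
For $q^4\ne1$, the universal Askey--Wilson algebra $\Delta_q$ is generated by $A,B,C$ and central elements $\alpha,\beta,\gamma$, subject to
\begin{align}
qBC-q^{-1}CB+(q^2-q^{-2})A&=(q-q^{-1})\alpha,\label{eq:AW1}\\
qCA-q^{-1}AC+(q^2-q^{-2})B&=(q-q^{-1})\beta,\label{eq:AW2}\\
qAB-q^{-1}BA+(q^2-q^{-2})C&=(q-q^{-1})\gamma.\label{eq:AW3}
\end{align}
Its center contains the Casimir element (see \cite[Section 2]{T2})
\[ \Omega=q^{-1}ACB+q^{-2}A^2+q^{-2}B^2+q^2C^2-q^{-1}A\alpha-q^{-1}B\beta-qC\gamma. \]
We say that a $\Delta_q$-module has \emph{character} $x$ if $\alpha,\beta,\gamma,\Omega$ act as $\alpha(x),\beta(x),\gamma(x),[q]^2-\omega(x)$.

\begin{lemma}\label{lem:char}
Assume $q^4\neq1$. Then $V_d(a,b,c)$ is a $\Delta_q$-module with $B=A^*$ and character $x=(q^{d+1},a,c,b)$.
\end{lemma}

\begin{proof}
The module structure and the values of $\alpha,\beta,\gamma$ are given in \cite[Sections 3, 4.1]{H1}. Since $v_0$ generates the module, it remains to compute $\Omega v_0$. We have $Bv_0=\theta_0^*v_0$, and \eqref{eq:AW3} gives $Cv_0=(\xi-q^{d-1}b^{-1}A)v_0$, where $\xi=q^d[c]+q^{-1}b^{-1}[a]$. Using \eqref{eq:AW2} for $CAv_0$, we obtain $\Omega v_0$ as a quadratic polynomial in $A$ applied to $v_0$. The coefficients of $A^2$ and $A$ cancel, and the constant term is
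\[ \theta_0^*[bq^{-d-2}]-[bq^{-d-1}]\beta(x)+q\xi\bigl(q\xi-\gamma(x)\bigr)=[q]^2-\omega(x).\qedhere \]
\end{proof}

\begin{lemma}\label{lem:generic}
Assume that $q$ is not a root of unity.
\begin{itemize}
\item[\rm(i)] {\rm(See \cite[Theorem 4.7]{H1}.)} Every irreducible $\Delta_q$-module of dimension $d+1$ is isomorphic to some $V_d(a,b,c)$. Its isomorphism class is unchanged if any of $a,b,c$ is inverted.
\item[\rm(ii)] {\rm(See \cite[Lemma 2.8]{NT}.)} $V_d(a,b,c)$ is a Leonard pair if and only if $a^2,b^2$ avoid $q^{2d-2},q^{2d-4},\dots,q^{2-2d}$ and $abc$, $a^{-1}bc$, $ab^{-1}c$, $abc^{-1}$ avoid $q^{d-1},q^{d-3},\dots,q^{1-d}$. The orderings \eqref{eq:theta} are then standard.
\end{itemize}
\end{lemma}

By the \emph{generic case} we mean that $q,a,b,c$ are indeterminates, and $\F$ is replaced by the algebraic closure of $\F(q,a,b,c)$. In this case $V_d(a,b,c)$ is a Leonard pair by Lemma \ref{lem:generic}(ii).

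\begin{lemma}\label{lem:Vd}
Let $q$ be arbitrary, and assume that $V_d(a,b,c)$ is irreducible under $A,A^*$.
\begin{itemize}
\item[\rm(i)] Its isomorphism class is unchanged if any of $a,b,c$ is inverted.
\item[\rm(ii)] If $A,A^*$ are diagonalizable, then they form a Leonard pair.
\end{itemize}
\end{lemma}

\begin{proof}
(i): Apply Lemma \ref{lem:special} to the generic case of Lemma \ref{lem:generic}(i).

(ii): Irreducibility gives $\varphi_r\ne0$ for $1\le r\le d$. So each of $A,A^*$ has a cyclic vector, and therefore has distinct eigenvalues. For $|r-s|>1$ we have
\[ \prod_{h\ne r}(A-\theta_h)\cdot A^*\cdot\prod_{h\neq s}(A-\theta_h)=0, \]
because this is an identity of Laurent polynomials that holds in the generic case. Thus $A^*$ is tridiagonal in an eigenbasis of $A$. A zero on its subdiagonal or superdiagonal would give a proper nonzero common invariant subspace. The same argument applies with $A,A^*$ interchanged.
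\end{proof}

\begin{lemma}\label{lem:exist}
Every Leonard pair of $q$-Racah type has a Huang data.
\end{lemma}

\begin{proof}
We may assume $1\le d<N$. By \cite[Theorems 1.9, 3.2]{T1} the pair has the form in Definition \ref{def:Vd}, with the $\varphi_r$ replaced by scalars $\psi_r$ that satisfy
\[ \psi_r=\bigl(\psi_1-(\theta_1^*-\theta_0^*)(\theta_0-\theta_d)\bigr)\sum_{h=0}^{r-1}\frac{\theta_h-\theta_{d-h}}{\theta_0-\theta_d}+(\theta_r^*-\theta_0^*)(\theta_{r-1}-\theta_d). \]
The $\varphi_r$ satisfy the same equations, since they do so in the generic case. As $q^2\ne1$ and $q^{2d}\neq1$, we can choose $c$ such that $\varphi_1=\psi_1$. Then $\varphi_r=\psi_r$ for all $r$.
\end{proof}

\section{Basic facts about $\Hq$}\label{sec:basic}

The defining relations show that $\Hq$ has automorphisms $\zeta,\rho,\sigma$ that send $(t_0,t_1,t_2,t_3)$ to
\[ (t_1,t_2,t_3,t_0),\qquad (t_0,\,t_0^{-1}t_3t_0,\,t_1,\,t_2),\qquad (t_0,\,t_0^{-1}t_3t_0,\,t_1t_2t_1^{-1},\,t_1), \]
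respectively; compare \cite[Section 3]{T2}. Twisting by any of them preserves rigidity. The map $\zeta$ sends $X\mapsto Y\mapsto q^{-1}X^{-1}$. The map $\sigma$ sends $Y\mapsto X\mapsto t_0^{-1}Yt_0$.

\begin{lemma}\label{lem:hecke}
For $g=t_it_j$ the following hold.
\begin{itemize}
\item[\rm(i)] $[g]=[t_jt_i]$, and this element commutes with $t_i$ and $t_j$.
\item[\rm(ii)] $t_ig=g^{-1}t_i+T_ig-T_j$.
\end{itemize}
Moreover, if $N<\infty$ then $[X^N]$ and $[Y^N]$ are central.
\end{lemma}

\begin{proof}
The expression $[g]=t_it_j+t_jt_i-T_jt_i-T_it_j+T_iT_j$ is symmetric in $i,j$, and each of $t_i,t_j$ conjugates $t_it_j$ and $t_jt_i$ into one another, in one direction or the other. This gives (i). Part (ii) follows from $t_i^2=T_it_i-1$ and $g^{-1}t_i=T_j-t_j$. Finally, $[Y^N]=q^N[(t_2t_3)^N]$ is a polynomial in $[t_0t_1]$ and also a polynomial in $[t_2t_3]$. So it is central by (i). For $X$ use $\sigma$.
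\end{proof}

By Lemma \ref{lem:hecke}(i), $\rho$ sends $\A\mapsto\B\mapsto\C\mapsto\A$, and $\sigma$ swaps $\A,\B$.

\begin{lemma}\label{lem:AW}
For every $q$, the elements $\A,\B,\C$ satisfy \eqref{eq:AW1}--\eqref{eq:AW3}, with $\alpha,\beta,\gamma$ evaluated at $(q^{-1}t_0,t_1,t_2,t_3)$. If $q^4\ne1$ then $\Omega$ becomes $[q]^2-\omega(q^{-1}t_0,t_1,t_2,t_3)$.
\end{lemma}

\begin{proof}
For $q^4\ne1$ this is \cite[Theorems 4.1, 4.4]{T2}. We check \eqref{eq:AW3} for all $q$; the other two relations follow using $\rho$. The element $[qX]=[t_1t_2]$ commutes with $t_1$, and
\[ \B=(1-q^{-2})X^{-1}+q^{-1}[qX]=(1-q^2)X+q[qX]. \]
Therefore $D=qt_1\B-q^{-1}\B t_1$ satisfies
\[ D=(q-q^{-1})(t_1X^{-1}+Xt_1)=(q-q^{-1})\bigl(T_1X^{-1}+q^{-1}T_2-[q]t_2\bigr). \]
Since $\A=t_0t_1-t_1t_0^{-1}+T_1t_0^{-1}$,
\[ q\A\B-q^{-1}\B\A=t_0D-Dt_0^{-1}+(q-q^{-1})T_1t_0^{-1}\B. \]
Now substitute $t_0X^{-1}-X^{-1}t_0^{-1}=T_3-t_0^{-1}\B$ and $t_0t_2-t_2t_0^{-1}=\C-T_2t_0^{-1}$.
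\end{proof}

A \emph{parameter sequence} of an $\Hq$-module is a quadruple $k=(k_0,k_1,k_2,k_3)$ of nonzero scalars such that each $T_i$ acts as $[k_i]$. An irreducible module has one, by Schur's lemma. Define
\[ x^+=(q^{-1}k_0,k_1,k_2,k_3),\qquad x^-=(qk_0,k_1,k_2,k_3). \]
Assume for the moment that $q^4\ne1$. By \eqref{eq:AW3}, $\C$ acts on such a module as a polynomial in $\A,\B,t_0$. By Lemma \ref{lem:AW}, a constituent on which $t_0$ acts as $k_0^{\pm1}$ is a $\Delta_q$-module with character $x^\pm$.

\begin{lemma}\label{lem:qRacah}
If $\A,\B$ act as a Leonard pair on a constituent of an irreducible $\Hq$-module, then this pair has $q$-Racah type.
\end{lemma}

\begin{proof}
Eliminating $\C$ from \eqref{eq:AW2}, \eqref{eq:AW3}, we find that on the constituent
\[ \A^2\B-[q^2]\A\B\A+\B\A^2+(q^2-q^{-2})^2\B\in\F+\F\A. \]
Let $\{\theta_r\}$ denote a standard ordering for $\A$, and write $\theta_r=[y]$. The off-diagonal entries of the above relation give $(\theta_{r+1}-[q^2y])(\theta_{r+1}-[q^{-2}y])=0$. So we can write $\theta_0=[y_0]$ with $\theta_1=[q^2y_0]$. Since $\theta_{r+1}\ne\theta_{r-1}$, induction gives $\theta_r=[q^{2r}y_0]$. For $\B$ use $\sigma$.
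\end{proof}

\section{The root system $\Phi$}\label{sec:roots}

Let $e_0,\dots,e_3$ denote the standard basis of $\Z^4$. Put $\langle u,v\rangle=\frac12\sum_iu_iv_i$ and $\eta=2e_0$, so that $\langle u,\eta\rangle=u_0$. The roots in $\Phi$ are the $\pm2e_i$ and the $(\pm1,\pm1,\pm1,\pm1)$. The weight lattice is $P=\{u\in\Z^4\mid\sum_iu_i\text{ is even}\}$. The Weyl group $W$ is transitive on $\Phi$. The stabilizer of $\eta$ is generated by the reflections in the roots orthogonal to $\eta$, which are the sign changes of the coordinates $1,2,3$.

For a quadruple $x$ of nonzero scalars and $u\in\Z^4$, write $x^u=\prod_ix_i^{u_i}$. In this way we identify
\[ \T=\Hom(P,\F^\times)=(\F^\times)^4/\{\pm(1,1,1,1)\}. \]
The group $W$ acts on $\T$ by $(wx)^u=x^{w^{-1}u}$. The reflection in $2e_i$ inverts $x_i$. For $\ve\in\Phi$ put $q^\ve=(q^{\ve_0},\dots,q^{\ve_3})$. Since $(q^\ve)^u=q^{2\langle\ve,u\rangle}$, we have $w(q^\ve)=q^{w\ve}$. Note that $x^-=x^+q^\eta$.

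\begin{lemma}\label{lem:orbit}
Two elements of $\T$ with the same values of $\alpha,\beta,\gamma,\omega$ lie in the same $W$-orbit.
\end{lemma}

\begin{proof}
The functions $\alpha,\beta,\gamma$ are the sums of $x^u$ over the three orbits of minuscule weights, and $\omega-8$ is the sum of $x^u$ over $\Phi$. These are the orbit sums of the four fundamental weights. So they generate $\F[P]^W$, by \cite[Ch.~VI, \S3.4, Theorem 1]{Bou}. The invariants of a finite group separate its orbits.
\end{proof}

\section{The type of an $\Hq$-module}\label{sec:type}

In this section all modules have the same parameter sequence $k$. Note that $(t_i-k_i)(t_i-k_i^{-1})$ vanishes on them.

\begin{definition}
Let $\V$ denote an $\Hq$-module of dimension $n$. The \emph{type} of $\V$ is the vector in $\Z^4$ with entries $2\dim\ker(t_i-k_i)-n$. We say that $\V$ \emph{admits} $\delta\in\Z^4$ if for each $i$ we have $\delta_i\equiv n\pmod2$ and
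\[ \dim\ker(t_i-k_i)\ge\frac{n+\delta_i}2,\qquad \dim\ker(t_i-k_i^{-1})\ge\frac{n-\delta_i}2. \]
\end{definition}

Every module admits its type. If $k_i^2\neq1$, then the above inequalities are equalities.

\begin{lemma}\label{lem:scott}
Let $\V,\V'$ denote $\Hq$-modules of dimensions $n,n'$ that admit $\delta,\delta'$. Then $k^\delta=q^{-n}$, and
\[ \dim\Hom_{\Hq}(\V,\V')+\dim\Hom_{\Hq}(\V',\V)\ge\langle\delta,\delta'\rangle. \]
\end{lemma}

\begin{proof}
We have $\det t_i=k_i^{\delta_i}$ on $\V$, whether or not $k_i^2=1$. This gives the first assertion.

On $E=\Hom_\F(\V,\V')$ define $g_if=t_ift_i^{-1}$. Then $g_0g_1g_2g_3=1$. Let $G$ denote the group generated by the $g_i$. Scott's inequality \cite[Theorem 1]{Scott} states that
\[ \sum_i\codim E^{g_i}\ge\codim E^G+\codim(E^*)^G, \]
where the superscripts denote fixed spaces. Here $E^G=\Hom_{\Hq}(\V,\V')$ and $(E^*)^G\cong\Hom_{\Hq}(\V',\V)$. Let $m,m'$ denote the dimensions of $\ker(t_i-k_i)$ on $\V,\V'$. Either $t_i$ is diagonalizable, or $k_i^2=1$ and its Jordan blocks have size at most $2$. In both cases
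\[ \dim E^{g_i}=mm'+(n-m)(n'-m')=\frac{nn'+(2m-n)(2m'-n')}2\ge\frac{nn'+\delta_i\delta'_i}2. \]
The result follows.
\end{proof}

\begin{lemma}\label{lem:type}
Let $\V$ denote an irreducible $\Hq$-module of dimension $n$ and type $\delta$.
\begin{itemize}
\item[\rm(i)] If $\V$ is rigid, then $\delta\in\Phi$, and every $n$-dimensional module that admits $\delta$ is isomorphic to $\V$.
\item[\rm(ii)] If $\V$ is not rigid, then $\delta=0$, $N$ is finite, and $2N$ divides $n$.
\end{itemize}
\end{lemma}

\begin{proof}
By definition, $\V$ is rigid if and only if $\delta\neq0$. Lemma \ref{lem:scott} with $\V'=\V$ gives $\sum_i\delta_i^2\le4$. The $\delta_i$ have the same parity, so $\delta\in\Phi\cup\{0\}$. If $\delta\in\Phi$ and $\V'$ admits $\delta$, then there is a nonzero homomorphism between $\V$ and $\V'$ in some direction. It is an isomorphism if the dimensions agree. If $\delta=0$, then $n$ is even and $q^n=1$.
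\end{proof}

\section{The constituents of an irreducible $\Hq$-module}\label{sec:const}

Fix a parameter sequence $k$ and put $\pi=t_0-k_0^{-1}$. The next lemma is a module version of the description of the centralizer of $t_0$ in \cite{Koor,T2}.

\begin{lemma}\label{lem:generate}
Let $\V$ denote an $\Hq$-module with parameter sequence $k$. Let $L\subseteq\ker(t_0-k_0)$ denote a subspace that is invariant under $\A,\B,\C$. Then $\tilde L=L+t_1L+t_2L+t_3L$ is an $\Hq$-submodule, and $\pi\tilde L\subseteq L$.
\end{lemma}

\begin{proof}
For $v\in L$ and $j\in\{1,2,3\}$ we have $\pi t_jv=[t_0t_j]v-k_0^{-1}T_jv\in L$. So $\pi\tilde L\subseteq L$, and $L_j=L+t_jL$ is invariant under $t_0^{\pm1}$ and $t_j^{\pm1}$. The relation $t_0t_1t_2t_3=q^{-1}$ now gives
\begin{align*}
t_1L_2&\subseteq L_1+t_0^{-1}t_3^{-1}L\subseteq\tilde L,& t_1^{-1}L_3&=t_1^{-1}t_0^{-1}(L+t_3^{-1}L)\subseteq L_1+t_2L,\\
t_3^{-1}L_2&\subseteq L_3+t_0t_1L\subseteq\tilde L,& t_3L_1&=t_3t_0(L+t_1L)\subseteq L_3+t_2^{-1}L.
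\end{align*}
As $t_j+t_j^{-1}$ is a scalar, $\tilde L$ is invariant under $t_0,t_1,t_3$, and hence under $t_2$.
\end{proof}

\begin{lemma}\label{lem:const}
Let $\V$ denote an irreducible $\Hq$-module with parameter sequence $k$. Then $\pi\V$ is zero or irreducible under $\A,\B,\C$. If $q^4\ne1$, then moreover the following hold.
\begin{itemize}
\item[\rm(i)] If $t_0$ is diagonalizable, the constituents of $\V$ are the eigenspaces of $t_0$, unless $t_0=\pm1$ on $\V$ and $\dim\V=2$.
\item[\rm(ii)] A constituent of dimension at least $3$ on which $t_0$ acts as $k_0$ is isomorphic to $\pi\V$. If $k_0^2=1$, it occurs twice.
\item[\rm(iii)] If $\V$ is not rigid, every constituent has dimension $\frac12\dim\V$.
\end{itemize}
The exception in {\rm(i)} does not occur.
\end{lemma}

\begin{proof}
We have $\pi\V\subseteq\ker(t_0-k_0)$. If $L\subseteq\pi\V$ is nonzero and invariant under $\A,\B,\C$, then $\tilde L=\V$, so $\pi\V\subseteq L$. This proves the first assertion.

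Assume $q^4\neq1$, so that $\C$ acts as a polynomial in $\A,\B,t_0$. Let $\delta$ denote the type of $\V$. If $k_0^2\ne1$ then $\pi\V=\ker(t_0-k_0)$, and we may also replace $k_0$ by $k_0^{-1}$. This gives (i)--(iii) in that case. If $k_0^2=1$, consider the chain $\pi\V\subseteq\ker\pi\subseteq\V$. Here $\V/\ker\pi\cong\pi\V$, and $\ker\pi/\pi\V$ has dimension $\delta_0\le2$. This gives (ii), (iii). If in addition $t_0$ is diagonalizable, then $\dim\V=\delta_0\le 2$. Dimension $2$ would force $\delta=\eta$ and $q^{-2}=k_0^2=1$, which is impossible. This gives (i) and the last assertion.
\end{proof}

\begin{lemma}\label{lem:unique}
Assume $q^4\neq1$. Let $\V,\V'$ denote irreducible $\Hq$-modules with a common parameter sequence, and a common constituent of dimension at least $3$. Then $\V\cong\V'$.
\end{lemma}

\begin{proof}
We may assume that $t_0$ acts on this constituent as $k_0$. By Lemma \ref{lem:const}(ii) there is a bijection $\pi\V\to\pi\V'$ that commutes with $\A,\B,t_0$, and hence with $\C$. Apply Lemma \ref{lem:generate} to its graph $L\subseteq\V\oplus\V'$. The submodule $\tilde L$ is proper, because $\pi\tilde L\subseteq L\neq\pi\V\oplus\pi\V'$. It projects onto both summands, so it is the graph of an isomorphism.
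\end{proof}

\section{Construction of the rigid $\Hq$-modules}\label{sec:M}

We start with the polynomial representation. Let $R$ denote a commutative ring, let $h,l$ denote units of $R$, and let $y$ denote an indeterminate. Let $S\subseteq R[y^{\pm1}]$ denote the ring of polynomials in $[y]$. Then $R[y^{\pm1}]$ is a free $S$-module with basis $1,y$. Define an $S$-linear map $D=D(y;h,l)$ by
\begin{equation}\label{eq:D}
D(1)=h,\qquad D(y)=hy+\chi,\qquad\text{where}\quad \chi=h^{-1}y^{-1}(y-hl)(y-hl^{-1}).
\end{equation}
The matrices of $D$ and of multiplication by $y$ are
\[ \begin{pmatrix}h&h[y]-[l]\\0&h^{-1}\end{pmatrix},\qquad\begin{pmatrix}0&-1\\1&[y]\end{pmatrix}. \]
So $D$ and $D^{-1}y$ have determinant $1$, and their traces are $[h]$ and $[l]$. By the Cayley--Hamilton theorem, $[D]=[h]$ and $[D^{-1}y]=[l]$.

The image of $D-h$ is $\chi S$. Therefore
\begin{equation}\label{eq:ideal}
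\text{the ideal $(fg)$ is $D$-invariant whenever $f$ divides $\chi$ and $g\in S$.}
\end{equation}

Now let $q,k_0,\dots,k_3$ denote units of $R$. On $R[z^{\pm1}]$ define
\begin{equation}\label{eq:poly}
t_0=D(z;k_0,k_1),\qquad t_1=t_0^{-1}z,\qquad t_3^{-1}=D(qz;k_3^{-1},k_2),\qquad t_2^{-1}=t_3\,qz.
\end{equation}
Then $[t_i]=[k_i]$ and $t_0t_1t_2t_3=q^{-1}$. Moreover $Y=z$, and $X$ sends $1$ to $k_0k_3$.

\begin{lemma}\label{lem:free}
Let $\delta\in\Phi$ and $n\geq1$ satisfy $n\equiv\delta_0\pmod2$ and $k^\delta=q^{-n}$ in $R$. Then a free $R$-module of rank $n$ carries operators $t_i$ with $[t_i]=[k_i]$ and $t_0t_1t_2t_3=q^{-1}$.
\end{lemma}

\begin{proof}
By inverting some $k_i$ and permuting the indices cyclically, we may assume $\delta=(1,1,1,1)$ or $\delta=\eta$. Put $\mu=k_0k_1$ and
\[ p=\prod_{0\le r<n/2}(z-\mu q^{2r})\prod_{1\le r\le n/2}(z-\mu^{-1}q^{-2r}). \]
This polynomial has degree $n$. We show that the ideal $(p)$ is invariant under \eqref{eq:poly}. We use \eqref{eq:ideal} and the identity $(y-\nu)(y-\nu^{-1})=y([y]-[\nu])$.

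For $y=z$, the roots of $p$ fall into reciprocal pairs, except for $\mu=k_0k_1$ and, when $n$ is even, $\mu^{-1}q^{-n}=k_0k_1^{-1}$. These are roots of the corresponding $\chi$. For $y=qz$, all the roots fall into reciprocal pairs, except for $y=\mu q^n=k_3^{-1}k_2^{-1}$ when $n$ is odd. This is again a root of $\chi$. So $R[z^{\pm1}]/(p)$ is as required.
\end{proof}

We return to the field $\F$.

\begin{proposition}\label{prop:M}
Let $k\in(\F^\times)^4$, $\delta\in\Phi$ and $n\ge1$ satisfy $n\equiv\delta_0\pmod 2$ and $k^\delta=q^{-n}$. Pick $w\in W$ with $w\delta=-\eta$, and put
\[ \ve=w\eta,\qquad d=\frac{n+\delta_0}2-1,\qquad d'=\frac{n-\delta_0}2-1. \]
\begin{itemize}
\item[\rm(i)] There are unique $a,b,c,a',b',c'$ such that $wx^+=(q^{d+1},a,c,b)$ and $wx^-=(q^{d'+1},a',c',b')$ in $\T$. They satisfy \eqref{eq:shift}, and $\kappa=k_0^2$.
\item[\rm(ii)] There is an $n$-dimensional $\Hq$-module $M$ with parameter sequence $k$ that admits $\delta$ and has the following property. The constituents of $M$ are the composition factors of
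\[ V_d(a,b,c)\oplus V_{d'}(a',b',c'), \]
where $\A,\B$ act as $A,A^*$, and $t_0$ acts on the two summands as $k_0$ and $k_0^{-1}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i): We have $(wx^+)^\eta=(x^+)^{-\delta}=q^{n+\delta_0}=q^{2d+2}$. So $wx^+$ has a unique representative with first coordinate $q^{d+1}$. Also $wx^-=(wx^+)q^\ve$ and $\ve_0=\langle w\eta,-w\delta\rangle=-\delta_0=d'-d$. Finally, $k_0^2=q^2(x^+)^\eta=q^2(wx^+)^\ve=\kappa$.

(ii): Pick $j$ with $\delta_j\ne0$. Let $R$ denote the ring of Laurent polynomials over $\F$ in indeterminates $\bq$ and $\bk_i$ $(i\neq j)$. Define $R\to\F$ by $\bq\mapsto q$, $\bk_i\mapsto k_i$. There is a monomial $\bk_j\in R$ that maps to $k_j$ and satisfies $\bk^\delta=\bq^{-n}$. Indeed, if $\delta_j=\pm1$ we solve this equation for $\bk_j$, and if $\delta_j=\pm2$ we take $\bk_j=\pm\bq^{-n/\delta_j}$ with the appropriate sign. Comparing exponents shows that
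\begin{equation}\label{eq:gen}
\text{if $\delta'\in\Phi$, $m\ge0$ and $\bk^{\delta'}=\bq^{-m}$, then $\delta'=\delta$ and $m=n$.}
\end{equation}
Let $M_R$ denote the module from Lemma \ref{lem:free} for $\bq,\bk$. Put $M=M_R\otimes_R\F$ and $M_K=M_R\otimes_RK$, where $K$ is the algebraic closure of the fraction field of $R$.

Since $\bq$ is not a root of unity, each composition factor of $M_K$ is rigid. By Lemma \ref{lem:scott} and \eqref{eq:gen}, it has type $\delta$ and dimension $n$. So $M_K$ is irreducible of type $\delta$. Ranks do not increase under specialization, so $M$ admits $\delta$.

Part (i) applies to $\bq,\bk$. It gives elements $\mathbf a,\dots,\mathbf c'$, which map to $a,\dots,c'$; they are units of $R$ because $\Z^4=P+\Z e_0$. By \eqref{eq:gen} we have $\bk_0^2\neq1$. So the $\bk_0$-eigenspace of $t_0$ in $M_K$ has dimension $d+1$. Suppose it is nonzero. By Lemmas \ref{lem:const} and \ref{lem:generic}(i), it is isomorphic to some $V_d(\tilde a,\tilde b,\tilde c)$. Comparing characters and using Lemma \ref{lem:orbit}, we get
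\[ (\bq^{d+1},\tilde a,\tilde c,\tilde b)=\tilde w\bx^+\qquad\text{for some }\tilde w\in W. \]
Put $\delta'=-\tilde w^{-1}\eta$. Then $\bk^{\delta'}=\bq^{-m}$ with $m=2d+2-\delta_0'\geq0$, so $\delta'=\delta$ by \eqref{eq:gen}. Thus $\tilde ww^{-1}$ fixes $\eta$, and $\tilde a,\tilde b,\tilde c$ agree with $\mathbf a,\mathbf b,\mathbf c$ up to inverses. By Lemma \ref{lem:generic}(i) the eigenspace is isomorphic to $V_d(\mathbf a,\mathbf b,\mathbf c)$.

The same argument, with $\bx^-$ and $m=2d'+2+\delta'_0$, shows that the other eigenspace is isomorphic to $V_{d'}(\mathbf a',\mathbf b',\mathbf c')$. Now apply Lemma \ref{lem:special} to the triple $\A,\B,t_0$.
\end{proof}

By Lemmas \ref{lem:scott} and \ref{lem:type}(i), every rigid module is isomorphic to one of the modules $M$.

\section{Proof of Theorem \ref{thm:main1}}\label{sec:proof1}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
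The last assertion is Lemma \ref{lem:qRacah}. Observe that in dimension at most $2$, two diagonalizable maps that act irreducibly always form a Leonard pair.

Suppose $q^4=1$. By Lemmas \ref{lem:hecke} and \ref{lem:AW}, on $\U$ either $\A,\B$ are scalars $(N=1)$, or $\A^2$, $\B^2$, $\A\B+\B\A$ are scalars $(N=2)$. So $\A,\B$ generate an algebra of dimension at most $4$, and $\dim\U\le2$. The theorem follows in this case. From now on assume $q^4\neq1$.

\emph{The ``if'' direction.} Assume that $\V$ is rigid and that (i) holds. We may assume $\dim\U\ge3$. Identify $\V$ with a module $M$ from Proposition \ref{prop:M}, where $\delta$ is the type of $\V$. By Lemma \ref{lem:Vd}(ii) it suffices to show that $\U$ is isomorphic to $V_d(a,b,c)$ or $V_{d'}(a',b',c')$.

If $k_0^2\neq1$, this follows from Lemma \ref{lem:const}(i). Suppose $k_0^2=1$. By Lemma \ref{lem:const}(ii), $\U$ has dimension $(n-\delta_0)/2=d'+1$ and occurs twice. Since $d+1\le d'+3<2(d'+1)$, it cannot occur twice in $V_d(a,b,c)$. So $\U\cong V_{d'}(a',b',c')$.

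\emph{The ``only if'' direction.} Suppose that $\A,\B$ act on $\U$ as a Leonard pair, and that $\V$ is not rigid. Choose a parameter sequence $k$ such that $t_0$ acts on $\U$ as $k_0$. By Lemmas \ref{lem:qRacah} and \ref{lem:exist} the pair has a Huang data $(a,b,c,d)$, with $d<N$. By Lemmas \ref{lem:type}(ii) and \ref{lem:const}(iii), $d+1=\frac12\dim\V$ is a multiple of $N$. Hence
\[ \dim\U=d+1=N\ge3,\qquad\dim\V=2N. \]

The space $\U\cong V_d(a,b,c)$ has two $\Delta_q$-module structures, from Lemmas \ref{lem:char} and \ref{lem:AW}, and they have the same $A,B$. By \eqref{eq:AW3} the two actions of $C$ differ by a scalar $\lambda$. By \eqref{eq:AW1}, $\lambda B$ is a scalar, so $\lambda=0$. Thus the two structures agree. By Lemma \ref{lem:orbit} there exists $w\in W$ with
\[ wx^+=(q^N,a,c,b). \]
Since $q^N=q^{-N}$, the reflection in $\eta$ fixes the right-hand side. Composing $w$ with this reflection if necessary, we may assume that $\delta=-w^{-1}\eta$ satisfies $\delta_0\ge0$. Put $m=2N-\delta_0$. From $(x^+)^{-\delta}=q^{2N}$ we get $k^\delta=q^{-m}$.

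Proposition \ref{prop:M} now gives a module $M$ of dimension $m\le2N$ that admits $\delta$ and has $\U$ as a constituent. So $\U$ is a constituent of some $\Hq$-composition factor of $M$. By Lemma \ref{lem:unique} that factor is isomorphic to $\V$. Comparing dimensions gives $M\cong\V$. Then $\V$ admits $\delta\neq0$, so $\V$ is rigid. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonrigid}]
Let $\V$ denote an irreducible module that is not rigid. Then $\pi\V$ has dimension $\frac12\dim\V$, which is a multiple of $N$, and it is irreducible under $\A,\B,\C$. It suffices to show $\dim\pi\V\le N$. For $N\geq3$, every irreducible $\Delta_q$-module has dimension at most $N$, by \cite[Theorem 1.2]{H5}. For $N=1$ the elements $\A,\B,\C$ commute. For $N=2$ their squares and anticommutators are scalars on $\pi\V$. So they generate an algebra of dimension at most $8$, and $\dim\pi\V\le2$.

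Now let $q$ denote a root of unity. Choose $k$ such that $(k_0k_3)^{2N}\ne1$ and no $k^\delta$ $(\delta\in\Phi)$ is a power of $q$. Choose $\lambda\ne\pm2$. The element $[Y^N]$ is central, so $\V=\F[z^{\pm1}]/([z^N]-\lambda)$ is a quotient of the module \eqref{eq:poly}. It has dimension $2N$. By Lemma \ref{lem:scott} none of its composition factors is rigid, so $\V$ is irreducible of type $0$. As $k_0^2\neq1$, the element $t_0$ has two distinct eigenvalues. The central elements $[Y^N]$ and $[X^N]$ act as $\lambda$ and $[(k_0k_3)^N]$, and neither scalar is $\pm2$. The characteristic of $\F$ does not divide $N$. So $Y$ and $X$ satisfy polynomials without repeated roots, and $\V$ is feasible.
\end{proof}

\begin{note}
Assume $q^4\ne1$. Then $\A,\B,\C$ act on a constituent of an irreducible module $\V$ as a Leonard triple if and only if $\V$ is rigid and all three are diagonalizable on the constituent. This extends \cite{H4} to roots of unity. Indeed, by Theorem \ref{thm:main1} and twisting by $\rho$, the condition holds if and only if $\A,\B$ and $\B,\C$ and $\C,\A$ are Leonard pairs. In that case, take an eigenbasis of $\A$ in which $\B$ is irreducible tridiagonal. Then $\C$ is tridiagonal by \eqref{eq:AW3}, and irreducible because $\C,\A$ act irreducibly. The same holds after a cyclic permutation.
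\end{note}

\section{Proof of Theorem \ref{thm:main2}(i)}\label{sec:proof2}

\begin{proof}[Proof of the ``only if'' direction]
Let $\V=V\oplus V'$ denote a module that weakly links the pairs, with $t_0=k_0$ on $V$. Then $V,V'$ are the constituents of $\V$, and $k_0^2\neq1$. The module $\V$ is rigid. This follows from Theorem \ref{thm:main1} if $q^4\neq1$, and from $\dim\V<2N$ if $q^4=1$. So $\V$ is isomorphic to a module $M$ from Proposition \ref{prop:M}. That proposition gives Huang data that satisfy \eqref{eq:shift}, with $\kappa=k_0^2\neq1$.

Suppose $(d,d')=(1,0)$ and $\kappa=q^{-2}$. The type of $\V$ is $\delta=(1,\delta_1,\delta_2,\delta_3)$, and $k^\delta=q^{-3}$. Put $\delta'=(-1,\delta_1,\delta_2,\delta_3)$. Then $k^{\delta'}=q^{-1}$, so $t_i\mapsto k_i^{\delta_i'}$ defines a one-dimensional module that admits $\delta'$. Since $\langle\delta,\delta'\rangle=1$, Lemma \ref{lem:scott} gives a nonzero homomorphism between this module and $\V$. This contradicts the irreducibility of $\V$. For $(d,d')=(0,1)$, the same argument with $k_0^{-1}$ gives $\kappa\ne q^2$.
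\end{proof}

\begin{proof}[Proof of the ``if'' direction]
Assume \eqref{eq:shift} and \eqref{eq:kappa}. If $d=d'=0$ then $c$ is arbitrary. In that case we choose $c$ again, keeping \eqref{eq:shift} and \eqref{eq:kappa}, so that
\begin{equation}\label{eq:c}
a^{\pm1}b^{\pm1}c^{\pm1}\notin\{q^m\mid-3\le m\le3\}.
\end{equation}
This excludes only finitely many values of $c$.

Put $x=(q^{d+1},a,c,b)$. Pick $w\in W$ with $w\eta=\ve$, and pick $k$ with $wx^+=x$. Put $\delta=-w^{-1}\eta$ and $n=d+d'+2$. Then $\delta_0=-\ve_0=d-d'$ and $k^\delta=x^{-\eta}q^{\delta_0}=q^{-n}$. Let $M$ denote the module from Proposition \ref{prop:M}. We have $k_0^2=\kappa\neq1$, and Leonard pairs act irreducibly. So the eigenspaces of $t_0$ in $M$ are isomorphic to the given pairs, and we identify them with $V,V'$. It remains to show that $M$ is irreducible.

Suppose not. A proper nonzero submodule is invariant under $\A,\B,t_0$, so it is $V$ or $V'$. Thus $V$ and $V'$ are the $\Hq$-composition factors of $M$, and $t_0$ is a scalar on each. By Lemma \ref{lem:type}, $d,d'\le1$. If $d=1$ then $V$ has type $\eta$, so $\kappa=q^{-2}$. If $d'=1$ then $V'$ has type $-\eta$, so $\kappa=q^2$. For $d+d'=1$ this contradicts \eqref{eq:kappa}. For $d=d'=1$ it gives $N=2$, which is the excluded case.

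Finally suppose $d=d'=0$. Then $V$ has a type $\delta'\in\{\pm1\}^4$ with $k^{\delta'}=q^{-1}$. Put $u=w\delta'$. Since $\delta_0=0$, we have $\delta=\pm2e_j$ for some $j$. So $u_0=-\langle\delta',\delta\rangle$ is odd, and $u\in\{\pm1\}^4$. But $x^u=(x^+)^{\delta'}\in\{1,q^{-2}\}$, which contradicts \eqref{eq:c}.
\end{proof}

\section{The diagonalizability of $X$ and $Y$}\label{sec:XY}

In this section we prove Theorem \ref{thm:main2}(ii) and Corollary \ref{cor:table}.

\begin{lemma}\label{lem:cyclic}
On a rigid $\Hq$-module, each of $X,Y$ has a cyclic vector.
\end{lemma}

\begin{proof}
Every $t_i$ has an eigenspace of at least half the total dimension, and for some $i$ the inequality is strict. So $t_0,t_3$ have a common eigenvector $v$, or $t_1,t_2$ do. Put $L=\F[Y^{\pm1}]v$.

Let $i\in\{0,2\}$ and $g=t_it_{i+1}$, so that $g=Y$ or $g=q^{-1}Y^{-1}$. Since $v$ is an eigenvector of $t_i$ or $t_{i+1}$, we have $t_iv\in L$. By Lemma \ref{lem:hecke}(ii), $t_igv\in L$. The vectors $v,gv$ generate $L$ under $[g]$, and $[g]$ commutes with $t_i$. So $L$ is invariant under $t_i$, and hence under $t_{i+1}=t_i^{-1}g$. Thus $L$ is the whole module. For $X$, twist by $\zeta$.
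\end{proof}

\begin{lemma}\label{lem:diag}
Let $\V$ denote a module that weakly links $A,A^*$ and $A',A^{*\prime}$. If neither of $\pm2$ is a common eigenvalue of $A,A'$, then $Y$ is diagonalizable on $\V$. The converse holds if $\V$ is rigid. The same statements hold for $A^*,A^{*\prime}$ and $X$.
\end{lemma}

\begin{proof}
The element $\A$ is diagonalizable on $\V$. On its $[\mu]$-eigenspace we have $(Y-\mu)(Y-\mu^{-1})=0$. So $Y$ is diagonalizable there, unless $\mu=\pm1$. For $\mu=\pm1$ this eigenspace has dimension at most $2$, with equality exactly when $2\mu$ is a common eigenvalue of $A,A'$. In that case $Y$ is diagonalizable on it only if it is a scalar on it. For rigid $\V$ this is ruled out by Lemma \ref{lem:cyclic}. The proof for $X$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}(ii)]
We saw in Section \ref{sec:proof2} that every module that weakly links the pairs is rigid. Apply Lemma \ref{lem:diag}.
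\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:table}]
By Lemma \ref{lem:Vd}(i) we may invert $a$ and $a'$ together. This changes the sign of $\ve_1$ and preserves $\kappa$. The same applies to $b$ and $c$. So \eqref{eq:shift} reduces to the seven rows of the table. Rows (vi), (vii) come from (ii), (i) by exchanging the two pairs.

In rows (i)--(v), the scalar $\kappa$ equals $q^{-2d}$, $abcq^{1-d}$, $a^2q^2$, $b^2q^2$, $c^2q^2$, respectively. The condition $\kappa\ne1$ is automatic in row (i) because $2\le d<N$, and in row (ii) because $\varphi_1\neq0$. This gives column I.

For column II, put $\theta_r=[aq^{2r-d}]$ for all $r\in\Z$. If $\theta_r=\pm2$ then $\theta_{r-1}=\theta_{r+1}$. So an eigenvalue $\pm2$ can only be at an end of a standard ordering. We determine when $A,A'$ share such an eigenvalue; the argument for $A^*,A^{*\prime}$ is the same.

In row (i) the eigenvalues of $A'$ are $\theta_1,\dots,\theta_{d-1}$, so this never happens. In row (ii) they are $\theta_1,\dots,\theta_d$, so it happens if and only if $a^2=q^{-2d}$. In rows (iv), (v) they are $\theta_0,\dots,\theta_d$, so it happens if and only if $a^2=q^{\pm2d}$.

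In row (iii) they are $\theta_1,\dots,\theta_{d+1}$. Suppose $\theta_r=\theta_s=\pm2$ with $r\in\{0,d\}$ and $s\in\{1,d+1\}$. Then $N$ divides $s-r$. This leaves two possibilities. The first is $r=s=d=1$, which gives $a^2=q^{-2}$ and is excluded by column I. The second is $r=0$ and $d=N-1\geq2$, which gives the contradiction $\theta_1=\theta_{-1}=\theta_d$.
\end{proof}

\begin{note}\label{note:counter}
Let $q$ be not a root of unity. Pick $a$ with $a^2\notin\{1,q^{-2},q^{-4}\}$, and put $b=a^{-1}q^{-2}$. By Lemma \ref{lem:generic}(ii) there are Leonard pairs with Huang data $(a,b,1,1)$ and $(aq,bq,q,0)$. These data satisfy case (ii) of \cite[Theorem 1.8]{NT}.

The Huang data of the first pair are $(a^{\pm1},b^{\pm1},1,1)$, and we have $[a^{-1}q]\ne[aq]$ and $[b^{-1}q]\ne[bq]$. So only $(a,b,1,1)$ can have the ratios in row (ii), and it has $abc=q^{-2}$. By Corollary \ref{cor:table} the two pairs are not even weakly linked. The step in \cite{NT} that fails here is the inequality $k_0^2\ne q^{-2}$ in Lemma 24.3.
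\end{note}

\section{Proof of Theorem \ref{thm:main3}}\label{sec:q4}

In this section $q^4=1$ and $d=d'=N-1$. By Lemma \ref{lem:hecke}, $\A^N$ and $\B^N$ are central. For $N=2$, the characteristic is not $2$, and by \eqref{eq:theta} the maps $A,A^*,A',A^{*\prime}$ have trace zero. So the condition in Theorem \ref{thm:main3}(i) is necessary. We assume this condition from now on.

We begin with some observations about part (ii). In case (a), any module that weakly links the pairs is feasible, by Lemma \ref{lem:diag}. Next suppose that the pairs are linked and $A$ has an eigenvalue $\pm2$. Then every eigenvalue of $\A$ is $\pm2$, so $Y^2=1$. Hence $Y$ is a scalar $(N=1)$ or $Y=\A/2$ $(N=2)$. In either case $Y$ commutes with $t_0$. If $A^*$ also had an eigenvalue $\pm2$, then $X$ would commute with $t_0$. Since $X,Y,t_0$ generate $\Hq$, the element $t_0$ would be a scalar, which it is not. So at most one of $A,A^*$ has an eigenvalue $\pm2$. Using $\sigma$, we may assume that $A^*$ has none whenever we consider case (b).

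\medskip\noindent\emph{The case $N=1$.}
Any $t_0,X,Y\in\mathrm{SL}_2(\F)$ define an $\Hq$-module, with
\[ t_1=t_0^{-1}Y,\qquad t_3=Xt_0^{-1},\qquad t_2=q^{-1}Y^{-1}t_3^{-1}. \]
Indeed, each $t_i$ has determinant $1$, so $[t_i]$ is a scalar. Here $\A=\tr Y$ and $\B=\tr X$.

Take $X$ diagonal with trace $A^*$, and $Y$ nonscalar with trace $A$. Take $t_0$ with distinct eigenvalues and no eigenvector in common with $Y$. The resulting module weakly links the pairs. It is feasible if $A\ne\pm2$. By $\sigma$, the pairs are also linked if $A^*\ne\pm2$. This proves the theorem for $N=1$.

\medskip\noindent\emph{The case $N=2$.}
Put $\tau=\tr(AA^*)$ and $\tau'=\tr(A'A^{*\prime})$. Then
\begin{equation}\label{eq:cliff}
A^2=\theta_0^2,\qquad A^{*2}=\theta_0^{*2},\qquad AA^*+A^*A=\tau.
\end{equation}
These relations define an algebra of dimension at most $4$ that acts irreducibly on $V$. So this algebra is $\mathrm{End}(V)$, and every module for it is a direct sum of copies of $V$. The same holds for $V'$ and $\tau'$. By \eqref{eq:AW3}, on the $k_0^{\pm1}$-eigenspace of $t_0$ in a module with parameter sequence $k$,
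\begin{equation}\label{eq:anti}
\A\B+\B\A=2\gamma(x^\pm)=2[k_1][k_3]\pm2[q^{-1}k_0][k_2].
\end{equation}

We prove (i). Choose $k_0,k_3$ with $[k_0k_3]=\theta_0^*$, $k_0^4\neq1$ and $[k_3]\ne0$. Then $[q^{-1}k_0]\neq0$, so we can choose $k_1,k_2$ such that the two values in \eqref{eq:anti} are $\tau,\tau'$. Consider the four-dimensional quotient
\[ \V=\F[z^{\pm1}]/([z]^2-\theta_0^2) \]
of the module \eqref{eq:poly}. On it $\A^2=\theta_0^2$. The vector $1$ generates $\V$, so $\B^2=\theta_0^{*2}$. Thus the eigenspaces of $t_0$ are direct sums of copies of $V$ and $V'$, respectively.

If $\V$ were reducible, it would have a two-dimensional composition factor on which $t_0$ is a scalar. That factor would have type $\pm\eta$, so $k_0^2=-1$, contrary to our choice. So $\V$ is irreducible. By Lemma \ref{lem:type} both eigenspaces are nonzero. Hence they are isomorphic to $V$ and $V'$, and (i) is proved.

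It remains to treat case (b), where $\theta_0^2=4$ and $\theta_0^{*2}\neq4$. Suppose that the pairs are linked. We saw that $Y^2=1$ and $Y$ commutes with $t_0$. So $T_1=[t_0^{-1}Y]=T_0Y$. Since $Y$ is not a scalar, $T_1=0$. Now \eqref{eq:anti} gives $\tau'=-\tau$.

Conversely, suppose $\tau'=-\tau$. Pick $s,s'\in\F$ with $4q(s-s')=\tau$. The scalar $r=ss'-1$ can then take any value. Choose it so that $r\ne0$ and
\[ y=4+\frac{\theta_0^{*2}+(s-s')^2}{r}\ne0. \]
Define
\[ J=\begin{pmatrix}q&1\\0&-q\end{pmatrix},\qquad J'=\begin{pmatrix}q&0\\y&-q\end{pmatrix}. \]
Then $J^2=J'^2=-I$ and $(J+J')^2=(y-4)I$. On $\F^2\oplus\F^2$ put
\[ Y=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad t_0=\begin{pmatrix}J&0\\0&J'\end{pmatrix},\qquad t_3=\begin{pmatrix}sI&rI\\I&s'I\end{pmatrix}, \]
and $t_1=t_0^{-1}Y$, $t_2=q^{-1}Y^{-1}t_3^{-1}$. We have $[t_0]=[t_1]=0$. Each of $t_2,t_3$ lies in $\mathrm{SL}_2(\F)\otimes I$. So these matrices define an $\Hq$-module. On it $\A=2Y$ and
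\[ \B=\begin{pmatrix}(s-s')J&r(J+J')\\J+J'&(s'-s)J'\end{pmatrix}. \]
Therefore
\[ \A^2=4,\qquad \B^2=r(y-4)-(s-s')^2=\theta_0^{*2},\qquad \A\B+\B\A=4(s-s')t_0. \]
By \eqref{eq:cliff}, the eigenspaces of $t_0$ for $q$ and $-q$ are isomorphic to $V$ and $V'$.

Since $y\ne0$, the matrices $J,J'$ have no common eigenvector for the same eigenvalue. So neither eigenspace of $t_0$ is invariant under $t_3$, and the module is irreducible. The element $Y$ is diagonal, and $X$ is diagonalizable by Lemma \ref{lem:diag}. Thus the pairs are linked. This completes the proof of Theorem \ref{thm:main3}. \qed

\begin{remark}
The hypothesis $q^4\ne1$ in Corollary \ref{cor:table} cannot be dropped. For $N=1$, the pair $A=2$, $A^*\neq\pm2$ is linked to itself, although it satisfies no row of the table. For $N=2$, a pair of diameter $1$ as in case (a) is linked to infinitely many nonisomorphic pairs of diameter $1$, whereas the table allows only finitely many.
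\end{remark}

\end{document}
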